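\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Rigidity for unbounded solutions]{Rigidity results for possibly unbounded solutions of quasilinear anisotropic elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, a globally Lipschitz solution of a quasilinear anisotropic elliptic equation either satisfies Modica's inequality or is one-dimensional. No stability, monotonicity or minimality is assumed. For example, every unbounded solution of $\Delta u=\sin u$ in $\R^N$ with at most linear growth is one-dimensional. We then strengthen the symmetry theorem in $\R^3$ of Sciunzi and Vuono: weak monotonicity suffices, the critical set is arbitrary, and for a class of nonlinearities that includes all periodic ones the solution need not be bounded.
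\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions $u\in C^1(\R^N)$, $N\ge2$, of
\begin{equation}\label{eq}
-\dv\big(B'(H(\nabla u))\nabla H(\nabla u)\big)=f(u)\quad\text{in }\R^N,
\end{equation}
that is, functions satisfying
\[
\int_{\R^N}B'(H(\nabla u))\la\nabla H(\nabla u),\nabla\varphi\ra=\int_{\R^N}f(u)\varphi\qquad\forall\varphi\in C^1_c(\R^N).
\]
Our standing assumptions are that $f\in C^1(\R)$ and that
\begin{itemize}
\item[$(h_H)$] $H\in C^3(\R^N\setminus\{0\})$ is positive away from $0$, $H(s\xi)=sH(\xi)$ for $s\ge0$, and $D^2H(\xi)$ is positive definite on $\xi^\perp$ for every $\xi\ne0$;
\item[$(h_B)$] $B\in C^3(0,+\infty)\cap C^1([0,+\infty))$, $B(0)=B'(0)=0$, and for some $p>1$, $\kappa\in[0,1]$ and $\gamma,\Gamma>0$,
\[
\gamma(\kappa+t)^{p-2}\le B''(t)\le\Gamma(\kappa+t)^{p-2}\qquad\forall t>0.
\]
\end{itemize}
These cover the operators studied by Sciunzi and Vuono \cite{SV}, and $H$ need not be even. We fix a primitive $F$ of $f$ and set
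\[
\Lambda(t):=tB'(t)-B(t),\qquad Z_u:=\{\nabla u=0\}.
\]
We call $u$ \emph{one-dimensional} if $u(x)=u_0(\la x,\omega\ra)$ for some $u_0:\R\to\R$ and $\omega\in S^{N-1}$. In place of boundedness of $u$ we use the following condition:
\begin{itemize}
\item[$(h_u)$] either $\nabla u\in L^\infty(\R^N)$, or $F(u)\in L^\infty(\R^N)$ and $|u(x)|\le C(1+|x|)$ in $\R^N$.
\end{itemize}

We begin with an alternative that holds in all dimensions.

\begin{thm}\label{thmN}
Let $N\ge2$ and let $u\in C^1(\R^N)$ be a weak solution of \eqref{eq} satisfying $(h_u)$. Then either $u$ is one-dimensional or, for every connected component $\Omega$ of $\R^N\setminus Z_u$,
\begin{equation}\label{modica}
\Lambda(H(\nabla u))+F(u)\le\sup_\Omega F(u)\quad\text{in }\Omega.
\end{equation}
\end{thm}

\begin{cor}\label{corN}
Let $N\ge2$, let $F$ be periodic, and let $u\in C^1(\R^N)$ be a weak solution of \eqref{eq} with $|u(x)|\le C(1+|x|)$. Suppose that $p\le2$, or $\kappa>0$, or $Z_u=\emptyset$. Then either $u$ is one-dimensional, or its values lie strictly between two consecutive points of absolute maximum of $F$. In particular, if $u$ is unbounded then it is one-dimensional.
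\end{cor}

For bounded solutions, inequalities of the type \eqref{modica} are due to Modica \cite{Mo} and were extended in \cite{CGS,CFV}. In those proofs one translates $u$ along a maximizing sequence of the left-hand side and shows that, if the inequality fails, the limit is unbounded. When $u$ is unbounded this is no contradiction, and it gives information only on a limit of translates. To reach $u$ itself, we prove a Caccioppoli inequality for the normal to the level sets, in the region where the left-hand side of \eqref{modica} is almost maximal. It comes from a null Lagrangian and takes the place of stability.

Our second theorem concerns monotone solutions in $\R^3$. It involves the condition
\begin{itemize}
\item[$(h_F)$] if $I\subset u(\R^3)$ is an unbounded open interval on which $F$ is bounded, then $\sup_IF$ is attained in $I$.
\end{itemize}
This condition is void if $u$ is bounded. It holds for every $u$ if $f$ is periodic, or if $F$ is unbounded on both half-lines.

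\begin{thm}\label{thm3}
Let $u\in C^1(\R^3)$ be a weak solution of \eqref{eq} satisfying $(h_u)$, $(h_F)$ and
\[
\partial_{x_3}u\ge0,\qquad\partial_{x_3}u\not\equiv0 .
\]
Then $u$ is one-dimensional.
\end{thm}

This contains \cite[Theorem 1.5]{SV}, where $u\in W^{1,\infty}(\R^3)$ and $\partial_{x_3}u>0$. The proof there uses both the boundedness of $u$ and the condition $Z_u=\emptyset$. We keep the scheme of \cite{AC,AAC,FSV,SV}: an energy bound, obtained by sliding $u$ to its limit profiles, is inserted in a Poincar\'e type formula of Sternberg and Zumbrun \cite{SZ}. The additional ingredients are Theorem \ref{thmN} and a localization of this scheme to the components of $\R^3\setminus Z_u$.

\begin{rem}
The harmonic function $x_1x_2+x_3$ shows that all three statements fail if linear growth is replaced by quadratic growth. The condition $\partial_{x_3}u\not\equiv0$ is needed even for bounded solutions with $Z_u=\emptyset$, in view of the planar example in \cite{DR}. We do not know whether $(h_F)$ can be removed. Finally, by Lemma \ref{lip} below, the gradient bound in the two-dimensional result \cite[Theorem 1.3]{SV} can also be replaced by $(h_u)$.
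\end{rem}

For $-\Delta u=u-u^3$, the symmetry of monotone solutions is the subject of De Giorgi's conjecture. It holds for $N=2$ \cite{GG}, for $N=3$ \cite{AC,AAC}, and for $N\le8$ under a limit condition \cite{Sa}, while it is false for $N\ge9$ \cite{PKW}. The preprints \cite{CFFFS,LLWWWW} classify bounded stable solutions in $\R^3$ and settle the case $N=4$, and the case $N\le8$ is announced in \cite{OAI}. The anisotropic Allen--Cahn equation in $\R^4$ is treated, under the limit condition, in \cite{CLL}. All these works deal with bounded solutions, and for unbounded ones our results appear to be new even for the Laplacian.

Let us close with the works nearest to Theorem \ref{thmN} and Corollary \ref{corN}. For the Laplacian with a periodic potential, Farina and Valdinoci \cite{FV} study minimizers and stable solutions, and answer a question of Bangert for $N\le3$, and in every dimension for nonzero rotation vectors. Corollary \ref{corN} requires neither a variational property nor the existence of a rotation vector. In the plane, solutions of $-\Delta u=f(u)$ with $0<\inf|\nabla u|\le\sup|\nabla u|<+\infty$ are one-dimensional by a theorem of Hamel and Nadirashvili \cite{HN}. Theorem \ref{thmN} gives this in every dimension when $F(u)$ is bounded above. Our alternative is also analogous to the one of De Silva and Savin \cite{DS}, by which global Lipschitz solutions of certain two-phase free boundary problems are either two-plane or one-phase solutions.

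\section{Notation and preliminary results}

We write $u_i=\partial_{x_i}u$, and $B_R$ is the ball of radius $R$ centered at $0$. A \emph{cutoff for $B_R$} is a function $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ in $B_R$ and $|\nabla\eta|\le2/R$. The letters $c,C$ denote positive constants independent of $R$, and $\simeq$ denotes a two-sided bound with such constants. For a vector field $V$ we set $(DV)_{ij}=\partial_jV_i$.

The function $L:=B\circ H$ is convex and of class $C^1(\R^N)$. For $\xi\neq0$ its Hessian is
\[
A(\xi)=B''(H(\xi))\nabla H(\xi)\otimes\nabla H(\xi)+B'(H(\xi))D^2H(\xi).
\]
Homogeneity gives $\la\nabla H(\xi),\xi\ra=H(\xi)$ and $D^2H(\xi)\xi=0$. From $(h_H)$ and $(h_B)$ we get
\begin{equation}\label{comp}
\Lambda(t)\simeq tB'(t)\simeq t^2B''(t)\simeq(\kappa+t)^{p-2}t^2,\qquad A(\xi)\simeq B''(H(\xi))\,\mathrm{Id}.
\end{equation}

We use two standard consequences of the interior $C^{1,\alpha}$ estimates of \cite{T} and of Schauder theory. First, a $C^1$ solution is of class $C^2$ outside $Z_u$, and there it satisfies weakly
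\begin{equation}\label{lin}
\dv(A(\nabla u)\nabla u_i)+f'(u)u_i=0,\qquad i=1,\dots,N.
\end{equation}
Second, if solutions with uniformly bounded gradients converge locally uniformly to $v$, then they converge in $C^1_{loc}(\R^N)$ and in $C^2_{loc}(\R^N\setminus Z_v)$, and $v$ is a solution. For linear equations with bounded measurable coefficients we quote the De Giorgi--Nash--Moser theory from \cite[Chapter 8]{GT}.

Given a solution $u$, and unless an argument is displayed, $H$, $L$, $A$ are evaluated at $\nabla u$, and $B'$, $B''$, $\Lambda$ at $H(\nabla u)$. The quantities
\[
a:=\nabla L(\nabla u),\qquad k:=\la a,\nabla u\ra=HB',\qquad P:=\Lambda+F(u)
\]
are continuous in $\R^N$, and $L-F(u)=k-P$. Outside $Z_u$ we also set
\begin{gather*}
\rho:=|\nabla u|,\qquad\nu:=\frac{\nabla u}{\rho},\qquad n:=\nabla H(\nu),\qquad X:=(Dn)n-(\dv n)n,\\
\cA:=\frac{A}{kB''},\qquad\cB:=\rho^2A,\qquad\cK:=\sum_{i=1}^N\la\cB\nabla\nu_i,\nabla\nu_i\ra,
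\end{gather*}
where $\nu_i$ are the components of $\nu$. By \eqref{comp}, $\cA\simeq k^{-1}\mathrm{Id}$ and $\cB\simeq k\,\mathrm{Id}$. Moreover $|Dn|\simeq|D\nu|$, because $Dn=D^2H(\nu)D\nu$ and the range of $D\nu$ lies in $\nu^\perp$.

The formula for $\dv X$ below is classical, and identities of this kind underlie the vector field method of \cite{SeZ}.

\begin{lem}\label{ident}
In $\R^N\setminus Z_u$ we have $X=\cA\nabla P$ and, in the sense of distributions,
\begin{gather}
\dv X=\tr\big((Dn)^2\big)-(\dv n)^2\ge c|Dn|^2-C|X|^2,\label{divX}\\
\dv(A\nabla\rho)+f'(u)\rho=\cK/\rho,\qquad\dv(\cB\nabla\nu_i)=-\cK\nu_i.\label{polar}
\end{gather}
The constants depend only on $H$ and $N$.
\end{lem}

\begin{proof}
We have $\nabla P=HB''\,D^2u\,n+f(u)\nabla u$. Since $A\,D^2u=Da$, $A\nabla u=HB''n$, $f(u)=-\dv a$ and $a=B'n$, it follows that
\[
A\nabla P=HB''\big((Da)n-(\dv a)n\big)=HB''B'X.
\]
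This is the first assertion. The equality in \eqref{divX} is a direct computation for smooth fields $n$, and extends to $C^1$ fields by mollification.

The range of $Dn$ lies in $\nu^\perp$, so $\la X,\nu\ra=-H(\nu)\dv n$. Hence
\[
|\dv n|+|(Dn)n|\le C|X|.
\]
The restriction of $Dn$ to $\nu^\perp$ is $SM$, where $S$ and $M$ are the symmetric operators induced on $\nu^\perp$ by $D^2H(\nu)$ and $D^2u/\rho$. As $S$ is positive definite,
\[
\tr\big((Dn)^2\big)=\tr\big((SM)^2\big)=|S^{1/2}MS^{1/2}|^2\ge c|SM|^2.
\]
Since $\la n,\nu\ra=H(\nu)\ge c$, we also have $|Dn|^2\le C(|SM|^2+|(Dn)n|^2)$. The inequality in \eqref{divX} follows.

Now let $\varphi\in C_c^1(\R^N\setminus Z_u)$. Testing \eqref{lin} with $\nu_i\varphi$ and summing over $i$ gives the first equation in \eqref{polar}. For the second, test \eqref{lin} with $\rho\varphi$, test the first equation with $u_i\varphi$, and subtract.
\end{proof}

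A \emph{slab} is a set $\{\alpha<\la x,\omega\ra<\beta\}$ with $|\omega|=1$ and $-\infty\le\alpha<\beta\le+\infty$. Disjoint slabs are parallel. The next observation is as in \cite{FSV}.

\begin{lem}\label{slab}
If $\nu$ equals a constant $\omega$ on a component $\Omega$ of $\R^N\setminus Z_u$, then $\Omega$ is a slab, in which $u$ is a strictly increasing function of $\la x,\omega\ra$.
\end{lem}

\begin{proof}
The matrix $D^2u=\omega\otimes\nabla\rho$ is symmetric, so $\nabla\rho$ is parallel to $\omega$. Let $\Pi$ be a hyperplane orthogonal to $\omega$ that meets $\Omega$. On a component of $\Pi\cap\Omega$ both $u$ and $\rho>0$ are constant. This component is therefore closed, as well as open, in $\Pi$, and so it equals $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thmN}}

We first show that the second case of $(h_u)$ reduces to the first. In this section, an expression that has a positive power of the function $w$ as a factor is understood to vanish where $w=0$.

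\begin{lem}\label{lip}
If a weak solution $u\in C^1(\R^N)$ satisfies $(h_u)$, then $\nabla u\in L^\infty(\R^N)$.
\end{lem}

\begin{proof}
Let $|F(u)|\le K$ and $|u(x)|\le C(1+|x|)$, and put $w:=(P-2K-1)_+$. On the closure of $\{w>0\}$ we have $\Lambda\ge1$ and $1+w\simeq\Lambda\simeq k\simeq H^p$. Thus $w$ is locally Lipschitz, and the matrix $(1+w)\cA$, replaced by the identity where $w=0$, is bounded and uniformly elliptic. In $\{w>0\}$ we have $X=\cA\nabla w$ and $|X|\le C|\nabla w|/(1+w)$. By \eqref{divX}, for a fixed large integer $m$,
\begin{equation}\label{sub0}
\dv(w^mX)=w^m\dv X+mw^{m-1}\la\cA\nabla w,\nabla w\ra\ge cE_0\quad\text{in }\R^N,
\end{equation}
where $E_0:=w^m|Dn|^2+w^{m-1}|\nabla w|^2/(1+w)$. Testing with $\varphi^2$, $\varphi\in C^1_c(\R^N)$, and using the Cauchy--Schwarz inequality, we find
\[
\int\varphi^2E_0\le C\int w^m|\nabla\varphi|^2.
\]
Note also that $|\dv(w^mn)|\le C(1+w)^{m/2}E_0^{1/2}$.

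Let $R\ge1$, let $\eta$ be a cutoff for $B_R$, and set $\varphi=\eta^{mp+1}$ and $r=1+\frac1{mp}$. Since $\la n,\nabla u\ra=H\ge cw^{1/p}$ and $|u|\le CR$ in $B_{2R}$,
\begin{align*}
\int\varphi^2w^{mr}&\le C\int\varphi^2w^m\la n,\nabla u\ra=-C\int u\dv(\varphi^2w^mn)\\
&\le C\int\Big(R^2\varphi^2E_0+\varphi^2(1+w)^m+Rw^m\varphi|\nabla\varphi|\Big)\le C\int\eta^{2mp}(1+w)^m.
\end{align*}
As $(\eta^{2mp})^r=\varphi^2$, Young's inequality yields $\int_{B_R}w^{mr}\le CR^N$.

Finally, $\Psi:=\int_0^ws^m(1+s)^{-1}ds\le w^m$ satisfies $\dv((1+w)\cA\nabla\Psi)\ge0$ by \eqref{sub0}. The local bound for subsolutions \cite[Theorem 8.17]{GT} gives
\[
\sup_{B_{R/2}}\Psi\le C\Big(R^{-N}\int_{B_R}\Psi^r\Big)^{1/r}\le C .
\]
Hence $w$ is bounded, and so is $\nabla u$.
\end{proof}

From here to the end of the proof of Theorem \ref{thmN} we suppose that $\nabla u$ is bounded and that \eqref{modica} fails in a component $\Omega$. Then $\sup_\Omega F(u)$ and $P^*:=\sup_\Omega P$ are finite, and
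\[
\delta:=\tfrac12\Big(P^*-\sup_\Omega F(u)\Big)>0 .
\]
We define
\[
G:=\{x\in\Omega:P(x)>P^*-\delta\},\qquad w:=\frac{P-P^*+\delta}{\delta}\ \text{ in }G,\qquad w:=0\ \text{ outside }G.
\]
In $G$ we have $\Lambda>\delta$. Hence $\overline G\subset\Omega$, and $w$ is locally Lipschitz in $\R^N$ with $0\le w\le1$ and $\sup w=1$. Moreover $\cA$ and $\cB$ are bounded and uniformly elliptic in $G$. Outside $G$ we replace both by the identity.

In $G$ we have $X=\delta\cA\nabla w$. By \eqref{divX}, as in \eqref{sub0}, we can fix an integer $m\ge2$ such that
\begin{equation}\label{sub}
\dv(w^mX)\ge cE\quad\text{in }\R^N,\qquad E:=w^m|D\nu|^2+w^{m-1}|\nabla w|^2 .
\end{equation}
We set
\[
\zeta:=w^{m+1},\qquad\eps(R):=R^{2-N}\int_{B_R}E .
\]
The next three lemmas will imply that $\eps\equiv0$.

\begin{lem}\label{small}
As $R\to+\infty$, the mean of $\zeta$ over $B_R$ tends to $1$ and $\eps(R)\to0$.
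\end{lem}

\begin{proof}
By \eqref{sub}, $y:=1-\zeta$ satisfies $-\dv(\cA\nabla y)\ge cE$. Also $0\le y\le1$ and $\inf y=0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
R^{-N}\int_{B_{2R}}y\le C\inf_{B_R}y\to0.
\]
Let $\eta$ be a cutoff for $B_R$ and let $s>0$. The test function $\eta^2/(y+s)$ gives $\int\eta^2|\nabla y|^2(y+s)^{-2}\le CR^{N-2}$. The test function $\eta^2$ then gives
\[
\int\eta^2E\le C\int\eta|\nabla\eta||\nabla y|\le CR^{N-2}\Big(R^{-N}\int_{B_{2R}}(y+s)^2\Big)^{1/2}.
\]
We let $s\to0$ and use $y^2\le y$.
\end{proof}

The following Caccioppoli inequality is the key step.

\begin{lem}\label{cacc}
For all $R>0$ and $e\in S^{N-1}$,
\[
\eps(R)\le CR^{-N}\int_{G\cap B_{2R}}|\nu-e|^2 .
\]
\end{lem}

\begin{proof}
Put $n_0:=\nabla H(e)$ and $V:=w^m(n-n_0)$. Since $V$ is locally Lipschitz and $n_0$ is constant, the field $X_0:=(DV)n_0-(\dv V)n_0$ has zero distributional divergence. We compute
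\begin{align*}
w^mX-X_0={}&w^m\big((Dn)(n-n_0)-(\dv n)(n-n_0)\big)\\
&-\la\nabla(w^m),n_0\ra(n-n_0)+\la\nabla(w^m),n-n_0\ra n_0 .
\end{align*}
As $|n-n_0|\le C|\nu-e|$, this field is bounded by $C|\nu-e|E^{1/2}$ in $G$. It vanishes a.e.\ outside $G$. If $\eta$ is a cutoff for $B_R$, then by \eqref{sub}
\[
c\int\eta^2E\le-\int\la w^mX-X_0,\nabla(\eta^2)\ra\le C\int_G\eta|\nabla\eta|\,|\nu-e|\,E^{1/2}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We now compare $\nu$ with the solution of a linear equation, as in the partial regularity theory for elliptic systems \cite{Gi}. A truncation is needed because the equation for $\nu$ is under control only in $G$.

\begin{lem}\label{decay}
There are $\theta\in(0,1)$ and $R_0>0$ such that $\eps(\theta R)\le\frac12\eps(R)$ for all $R\ge R_0$.
\end{lem}

\begin{proof}
We rescale $B_R$ to $B_1$, keeping the same names for $w,\zeta,\nu,\cB,G$ and computing $E$ and $\cK$ in the new variables. The second equation in \eqref{polar} and the ellipticity constants are unchanged, and $\eps:=\eps(R)=\int_{B_1}E$. Norms and sublevel sets are taken in $B_1$. If $\eps=0$ there is nothing to prove. By Lemma \ref{small} we may thus assume that $0<\eps\le1$ and that the mean $\bar\zeta$ of $\zeta$ is at least $1/2$.

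\emph{Step 1: choice of a direction.} Fix $q\in(2,+\infty)$ with $W^{1,2}(B_1)\subset L^q(B_1)$, and let $b$ be the mean of $\zeta\nu$. Since $|\nabla\zeta|^2+|D(\zeta\nu)|^2\le CE$, the Sobolev--Poincar\'e inequality gives
\[
\|\zeta-\bar\zeta\|_q+\|\zeta\nu-b\|_q\le C\eps^{1/2}.
\]
Write $b=|b|e$ with $|e|=1$, and set $Z:=\zeta(\nu-e)$. From $|\zeta-|b||\le|\zeta\nu-b|$ we get $|Z|\le2|\zeta\nu-b|$. Therefore
\begin{equation}\label{Zq}
\|Z\|_q\le C\eps^{1/2},\qquad|\{\zeta<1/4\}|\le C\eps^{q/2}.
\end{equation}

\emph{Step 2: linear approximation.} Let $\lambda:=\eps^{1/4}$ and $T(s):=\lambda\tanh(s/\lambda)$, so that
\[
|T(s)|\le\min\{\lambda,|s|\},\quad|T'|\le1,\quad|T''|\le1/\lambda,\quad|T(s)-s|\le s^2/\lambda .
\]
Define the vector field $Y$ by $Y_i:=\zeta\,T((\nu-e)_i)$. Then $\|Y\|_{W^{1,2}}\le C\eps^{1/2}$ and, by \eqref{Zq},
\begin{equation}\label{ZY}
\|Z-Y\|_1\le\frac C\lambda\int_{B_1}\zeta|\nu-e|^2\le\frac C\lambda\big(\|Z\|_2^2+|\{\zeta<1/4\}|\big)\le C\eps^{3/4}.
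\end{equation}
By \eqref{polar}, $\dv(\cB\nabla Y_i)=\dv\Phi_i+g_i$ weakly in $B_1$, where
\[
\Phi_i:=T\,\cB\nabla\zeta,\qquad g_i:=T'\la\cB\nabla\nu_i,\nabla\zeta\ra+\zeta T''\la\cB\nabla\nu_i,\nabla\nu_i\ra-\zeta T'\cK\nu_i,
\]
and $T,T',T''$ are evaluated at $(\nu-e)_i$. We have $|\Phi_i|\le C\lambda E^{1/2}$ and $|g_i|\le CE/\lambda$, whence
\[
\|\Phi_i\|_2+\|g_i\|_1\le C\eps^{3/4}.
\]
Let $h_i\in Y_i+W^{1,2}_0(B_1)$ solve $\dv(\cB\nabla h_i)=0$. The energy estimate and the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} give, for some $\alpha\in(0,1)$ independent of $R$,
\begin{equation}\label{holder}
\|h\|_q+\|h\|_{C^{0,\alpha}(B_{1/2})}\le C\eps^{1/2}.
\end{equation}
Let $\phi\in W^{1,2}_0(B_1)$ solve $-\dv(\cB\nabla\phi)=\operatorname{sign}(Y_i-h_i)$. Then $\|\nabla\phi\|_2+\|\phi\|_\infty\le C$, by the energy estimate and \cite[Theorem 8.16]{GT}. Since $\cB$ is symmetric,
\[
\|Y_i-h_i\|_1=\int_{B_1}\la\cB\nabla Y_i,\nabla\phi\ra=\int_{B_1}\big(\la\Phi_i,\nabla\phi\ra-g_i\phi\big)\le C\eps^{3/4}.
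\]
With \eqref{ZY} this gives $\|Z-h\|_1\le C\eps^{3/4}$, while $\|Z-h\|_q\le C\eps^{1/2}$. By interpolation,
\begin{equation}\label{Zh}
\|Z-h\|_2^2\le C\eps^{1+\sigma}
\end{equation}
for some $\sigma=\sigma(q)>0$. We may assume $\sigma\le\min\{1,q/2-1\}$.

\emph{Step 3: correction of the direction.} Set $e':=e+h(0)/\bar\zeta$, so that
\[
\zeta(\nu-e')=(Z-h)+(h-h(0))+h(0)(1-\zeta/\bar\zeta).
\]
The last term has $L^2$ norm at most $C\eps$. Let $e''$ be a point of $S^{N-1}$ nearest to $e'$. Then $|\nu-e''|\le2|\nu-e'|$. For $\theta\le1/4$, from \eqref{Zq}, \eqref{holder} and \eqref{Zh} we obtain
\[
\int_{G\cap B_{2\theta}}|\nu-e''|^2\le64\int_{B_{2\theta}}\zeta^2|\nu-e'|^2+4|\{\zeta<1/4\}|\le C\big(\theta^{N+2\alpha}\eps+\eps^{1+\sigma}\big).
\]
By Lemma \ref{cacc}, $\eps(\theta R)\le C\big(\theta^{2\alpha}+\theta^{-N}\eps(R)^\sigma\big)\eps(R)$, with $C$ independent of $\theta$. We choose first $\theta$ small and then, by Lemma \ref{small}, $R_0$ large.
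\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
By Lemma \ref{lip}, $\nabla u$ is bounded. If \eqref{modica} fails in some component, Lemmas \ref{small} and \ref{decay} give, for every $R\ge R_0$,
\[
\eps(R)\le2^{-j}\eps(\theta^{-j}R)\to0\quad\text{as }j\to+\infty.
\]
So $E=0$ a.e. Hence $\zeta$ is constant, and equal to its supremum $1$. Therefore $G=\R^N$ and $D\nu\equiv0$, and $u$ is one-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corN}]
Suppose that $u$ is not one-dimensional. By Lemma \ref{lip} and Theorem \ref{thmN}, $\nabla u$ is bounded and $\Lambda\le\max F-F(u)$ in $\R^N$. It suffices to show that $u$ omits every value $t_0$ with $F(t_0)=\max F$. If $u(x_0)=t_0$, then $x_0\in Z_u$, so we must have $p\le2$ or $\kappa>0$. In these cases \eqref{comp} and the gradient bound give
\[
c|\nabla u|^2\le\Lambda\le F(t_0)-F(u)\le C(u-t_0)^2 .
\]
Gronwall's lemma along the lines through $x_0$ yields $u\equiv t_0$, a contradiction.
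\end{proof}

\section{Preliminaries for the proof of Theorem \ref{thm3}}

We first prove two integral formulas that require no information on $Z_u$. We then apply them to the limits of a monotone solution.

\subsection{Two localized formulas}

The first is a version, on a single component, of the Poincar\'e type formula of \cite{SZ,FSV,SV}.

\begin{lem}\label{poinc}
Let $u\in C^1(\R^N)$ be a weak solution of \eqref{eq}, and let $\Omega$ be a component of $\R^N\setminus Z_u$ in which $u_N>0$. Then, for every Lipschitz function $\eta$ with compact support in $\R^N$,
\[
\int_\Omega\cK\eta^2\le\int_\Omega\la\cB\nabla\eta,\nabla\eta\ra\le C\int_\Omega k|\nabla\eta|^2,
\]
where $C$ depends only on $B$ and $H$.
\end{lem}

\begin{proof}
Let $\varphi$ be Lipschitz with compact support in $\Omega$. Testing \eqref{lin} for $i=N$ with $\varphi^2/u_N$ and completing the square, we get
\[
Q(\varphi):=\int_\Omega\la A\nabla\varphi,\nabla\varphi\ra-f'(u)\varphi^2\ge0 .
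\]
For $s>0$ let $\rho_s:=(\rho-s)_+$ in $\Omega$, so that $\rho_s\eta$ has compact support in $\Omega$. Testing the first equation in \eqref{polar} with $\rho_s\eta^2$ gives
\[
\int_\Omega\frac{\rho_s}{\rho}\cK\eta^2=-Q(\rho_s\eta)+\int_\Omega\rho_s^2\la A\nabla\eta,\nabla\eta\ra+s\int_\Omega f'(u)\rho_s\eta^2 .
\]
We drop the term $-Q(\rho_s\eta)$ and let $s\to0$.
\end{proof}

The second is the conservation law for the stress-energy tensor. For $C^1$ solutions and $O=\R^N$ it is known, see \cite{DMS}. We need it in cylinders with arbitrary cross section.

\begin{lem}\label{stress}
Let $u\in C^1(\R^N)$ be a weak solution of \eqref{eq}, let $e\in S^{N-1}$, and let $O\subset\R^N$ be open and invariant under translations along $e$. Let $\varphi$ be Lipschitz with compact support in $\R^N$. Suppose that on each line parallel to $e$ and contained in $\partial O$, either $u$ is constant or $\varphi\equiv0$. Then
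\begin{equation}\label{cons}
\int_O(k-P)\,\partial_e\varphi-\partial_eu\,\la a,\nabla\varphi\ra=0 .
\end{equation}
\end{lem}

\begin{proof}
Splitting $\varphi$ into its positive and negative parts, we may assume $\varphi\ge0$. For $t\ne0$ write $\delta_tv:=(v(\cdot+te)-v)/t$. The Lipschitz function $\varphi\,\delta_tu$ vanishes on $\partial O$. Its product with the indicator of $O$ is therefore Lipschitz, and is an admissible test function in \eqref{eq}:
\[
\int_O\varphi\la a,\nabla\delta_tu\ra+\delta_tu\,\la a,\nabla\varphi\ra=\int_Of(u)\varphi\,\delta_tu .
\]
By convexity of $L$, we have $\la a,\nabla\delta_tu\ra\le\delta_t(L(\nabla u))$ for $t>0$, and the opposite inequality for $t<0$. By the invariance of $O$, as $t\to0$,
\[
\int_O\varphi\,\delta_t(L(\nabla u))\to-\int_OL(\nabla u)\,\partial_e\varphi,\qquad\int_Of(u)\varphi\,\delta_tu\to-\int_OF(u)\,\partial_e\varphi .
\]
Since $L-F(u)=k-P$, the two one-sided limits give \eqref{cons}.
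\end{proof}

For $\varphi=\psi(u)\eta$, with $\psi$ and $\eta$ of class $C^1$, formula \eqref{cons} becomes
\begin{equation}\label{cons2}
\int_O\psi(u)\big((k-P)\,\partial_e\eta-\partial_eu\,\la a,\nabla\eta\ra\big)=\int_OP\,\psi'(u)\,\partial_eu\,\eta .
\end{equation}

\subsection{The limit profiles}

From now on $u$ is as in Theorem \ref{thm3}, so that $\nabla u$ is bounded by Lemma \ref{lip}. We write $x=(x',x_3)$ and $e_3=(0,0,1)$.

By \eqref{lin} and the Harnack inequality, in each component of $\R^3\setminus Z_u$ either $u_3>0$ or $u_3\equiv0$. We call the component \emph{increasing} or \emph{vertical}, respectively. In a vertical component $\partial_3\nabla u=0$. Hence such a component is a union of whole vertical lines, on each of which $u$ is constant.

We set
\[
u^\pm(x'):=\lim_{x_3\to\pm\infty}u(x',x_3),\qquad U:=\{x'\in\R^2:u^-(x')<u^+(x')\}.
\]
Since $u$ is Lipschitz, each of $u^\pm$ is either infinite everywhere, or finite and Lipschitz. In the latter case it is the $C^1_{loc}$ limit of $u(\cdot+\tau e_3)$ as $\tau\to\pm\infty$. It is then a solution in $\R^3$ independent of $x_3$, and we mark the associated quantities with the superscript $\pm$.

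The set $U$ is the projection of $\{u_3>0\}$, so it is open. Let $D$ be a component of $U$. Then $u$ is constant on each vertical line over $\partial D$. Moreover, a component of $\R^3\setminus Z_u$ that meets $D\times\R$ is increasing, and hence is contained in $D\times\R$.

\begin{lem}\label{prof}
Suppose that $u^+$ is finite, and let $D$ be a component of $U$.
\begin{itemize}
\item[(i)] Every component $\Sigma$ of $\{\nabla u^+\ne0\}\subset\R^2$ that meets $D$ is a slab contained in $D$, in which $u^+$ is a strictly monotone function of one variable.
\item[(ii)] $P^+$ is constant in $D$.
\end{itemize}
The same holds for $u^-$.
\end{lem}

\begin{proof}
(i) If $x'\in\Sigma$, then $\nabla u(x',\tau)\neq0$ for large $\tau$. So $\Sigma$ is covered by $U$ and by the projection of the union of the vertical components. These two sets are open and disjoint. Thus $\Sigma\subset U$, and so $\Sigma\subset D$.

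Consequently, if $K\subset\Sigma\times\R$ is compact and $\tau$ is large, $K+\tau e_3$ lies in the union of the increasing components. We apply Lemma \ref{poinc} with $\eta(\cdot-\tau e_3)$ and sum over these components, recalling that $k$ is bounded. Letting $\tau\to+\infty$, using the $C^2$ convergence on $K$, and then exhausting $\Sigma\times\R$, we get
\[
\int_{\Sigma\times\R}\cK^+\eta^2\le C\int_{\R^3}|\nabla\eta|^2 .
\]
Take $\eta=\eta_1(x')\eta_2(x_3/s)$, divide by $s$ and let $s\to+\infty$. This gives $\int_\Sigma\cK^+\eta_1^2\le C\int_{\R^2}|\nabla\eta_1|^2$. Now choose $\eta_1(x')=\ell_R(|x'|)$, where
\begin{equation}\label{log}
\ell_R(r):=\min\Big\{1,\frac{2\,(\ln(R/r))_+}{\ln R}\Big\}.
\end{equation}
The right-hand side is at most $C/\ln R$, so $\cK^+=0$ in $\Sigma$. Lemma \ref{slab} gives (i).

(ii) Let $e\in S^2$ and $\varphi\in C^1_c(D\times\R)$. By Lemma \ref{stress}, applied to $u^+$ with $O=\R^3$,
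\[
\int P^+\partial_e\varphi=\int\la W,\nabla\varphi\ra,\qquad W:=k^+e-(\partial_eu^+)\,a^+ .
\]
The field $W$ vanishes where $\nabla u^+=0$. In each of the at most countably many slabs $\Sigma\times\R$ given by (i), it is constant on the level planes of $u^+$. It is also tangent to them, because $\la W,\nabla u^+\ra=0$. By Fubini's theorem each slab contributes zero to the last integral. Hence $\nabla P^+=0$ in $D\times\R$ in the sense of distributions.
\end{proof}

When $u^\pm$ is finite, $P^\pm$ will denote from now on its constant value in $D$. We also set
\[
J:=u(D\times\R),\qquad t_-:=\sup_Du^-,\qquad t_+:=\inf_Du^+ .
\]

\begin{lem}\label{Fbdd}
$F$ is bounded on $J$. If $u^+$ is finite, then $F\le P^+$ on $\overline J\cap[t_+,+\infty)$. If $u^-$ is finite, then $F\le P^-$ on $\overline J\cap(-\infty,t_-]$.
\end{lem}

\begin{proof}
Let $\Lambda_0:=\sup_{\R^3}\Lambda$. If $u^+$ is finite, then $\overline J\cap[t_+,+\infty)$ is the closure of $u^+(D)$, and there $P^+-\Lambda_0\le F\le P^+$. The same argument applies to $u^-$.

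It remains to bound $F$ on $(t_-,t_+)$ when $t_-<t_+$. In this case $D=\R^2$, since at a point of $\partial D$ we would have $t_+\le u^+=u^-\le t_-$. Let $\psi\in C^1_c(t_-,t_+)$ and $0\le\eta\in C^1_c(\R^2)$. By monotonicity, $\psi(u)\eta(x')$ has compact support in $\R^3$. We use \eqref{cons2} with $O=\R^3$ and $e=e_3$, and substitute $t=u(x',x_3)$ on each vertical line. This gives
\[
\Big|\int_\R F\psi'\Big|\int_{\R^2}\eta\le\Lambda_0\|\psi'\|_{L^1}\int_{\R^2}\eta+C\|\psi\|_{L^1}\int_{\R^2}|\nabla\eta| .
\]
Dilating $\eta$, we obtain $|\int F\psi'|\le\Lambda_0\|\psi'\|_{L^1}$. Letting $\psi'$ approach the difference of two Dirac masses shows that the oscillation of $F$ on $(t_-,t_+)$ is at most $2\Lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The energy of a solution as in Theorem \ref{thm3} may grow like $R^3$, as it does for affine functions. Theorem \ref{thmN} lets us exclude such growth on each increasing component, unless $u$ is already one-dimensional.

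\begin{lem}\label{energy}
Suppose that $u$ is not one-dimensional, and let $\Omega$ be an increasing component. Then there is $C>0$ such that
\[
\int_{\Omega\cap B_R}k\le CR^2\qquad\forall R>0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a bounded interval of values.} Let $D$ be the component of $U$ with $\Omega\subset D\times\R$, and let $J$ and $t_\pm$ be as above. By Lemma \ref{Fbdd} we may add a constant to $F$ so that $\sup_JF=0$. We apply Theorem \ref{thmN} to the components of $\R^3\setminus Z_u$ contained in $D\times\R$. Since $P=F(u)$ on $Z_u$, we get
\begin{equation}\label{Pneg}
F(u)\le P\le0\quad\text{in }D\times\R .
\end{equation}
In particular $F<0$ on the open interval $u(\Omega)$. Let $(t_1,t_2)$ be the component of $\{t\in\operatorname{int}J:F(t)<0\}$ that contains $u(\Omega)$. Either it equals $\operatorname{int}J$, or $F$ vanishes at one of its endpoints. In both cases the supremum of $F$ on $(t_1,t_2)$ is $0$ and is not attained. By $(h_F)$, the interval $(t_1,t_2)$ is bounded.

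At least one of the following holds:
\begin{itemize}
\item[(a)] $t_+>t_2$, or $u^+$ is finite and $P^+=0$;
\item[(b)] $t_-<t_1$, or $u^-$ is finite and $P^-=0$.
\end{itemize}
Indeed, otherwise $t_+\le t_2$ and $t_-\ge t_1$, both profiles are finite, and $P^\pm<0$ by \eqref{Pneg}. Lemma \ref{Fbdd} then gives $F(t_1)<0$ and $F(t_2)<0$. So $\max_{[t_1,t_2]}F<0$, a contradiction.

Replacing $u(x)$ by $-u(-x)$ and $F(t)$ by $F(-t)$ preserves the operator and the monotonicity, and exchanges (a) and (b). We may therefore assume (a).

\emph{Step 2: sliding.} Let $D'$ be the component of $\{x'\in D:u^+(x')>t_1\}$ that contains the projection of $\Omega$, and let $O:=D'\times\R$. Fix $\vartheta\in C^1(\R;[0,1])$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,+\infty)$. For $s>0$ set $\psi_s:=\vartheta(-F/s)$ on $[t_1,t_2]$, and extend it continuously by a constant on each side. For small $s$ it is of class $C^1(\R)$. It vanishes on $J\setminus[t_1,t_2]$, because $F(t_i)=0$ whenever $t_i\in\operatorname{int}J$.

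Let us check that Lemma \ref{stress} applies to $\psi_s(u)\eta$, with $e=e_3$ and any $\eta\in C_c^1(\R^3)$. Let $x'\in\partial D'$. If $x'\in\partial D$, then $u$ is constant on the line over $x'$. Otherwise $x'\in D$ and $u^-(x')<u^+(x')=t_1$. Then $t_1\in\operatorname{int}J$ and $u\le t_1$ on that line, so $\psi_s(u)$ vanishes there.

Thus \eqref{cons2} holds with $\psi=\psi_s$. By \eqref{Pneg}, $|P\psi_s'(u)|$ is bounded in $O$ uniformly in $s$, and it vanishes unless $s\le-F(u)\le2s$. Letting $s\to0$, by dominated convergence we get
\begin{equation}\label{cons3}
\int_O\chi\,\big((k-P)\,\partial_3\eta-u_3\la a,\nabla\eta\ra\big)=0\qquad\forall\eta\in C^1_c(\R^3),
\end{equation}
where $\chi$ is the indicator of $\{t_1\le u\le t_2,\ F(u)<0\}$.

Now let $\eta$ be a cutoff for $B_R$ and set
\[
\mathcal E(\tau):=\int_O\chi\,(k-P)\,\eta(x-\tau e_3)\,dx .
\]
By \eqref{cons3}, $|\mathcal E'(\tau)|\le C\int_O\chi\,u_3\,|\nabla\eta(x-\tau e_3)|\,dx$. The integral $\int_\R|\nabla\eta(x-\tau e_3)|\,d\tau$ is at most $8$, and vanishes for $|x'|\ge2R$. Also $\int_\R\chi u_3\,dx_3\le t_2-t_1$. Hence $\int_\R|\mathcal E'|\le CR^2$. Since $\Omega\subset O$, $\chi=1$ in $\Omega$ and $P\le0$ in $O$, we conclude that
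\begin{equation}\label{slide}
\int_{\Omega\cap B_R}k\le\mathcal E(0)\le\limsup_{\tau\to+\infty}\mathcal E(\tau)+CR^2 .
\end{equation}

\emph{Step 3: the energy at infinity.} The function $k-P$ is bounded in $O$. If $t_+>t_2$, then $\chi(\cdot+\tau e_3)\to0$ pointwise in $O$. So $\mathcal E(\tau)\to0$ and we are done.

Otherwise $u^+$ is finite and $P^+=0$. By Fatou's lemma and the bound $k^+\le C|\nabla u^+|$,
\begin{equation}\label{atinf}
\limsup_{\tau\to+\infty}\mathcal E(\tau)\le CR\int_{D'\cap\{u^+\le t_2\}\cap\{|x'|<2R\}}|\nabla u^+|\,dx' .
\end{equation}
Let $\Sigma$ be one of the slabs of Lemma \ref{prof} that meets $D'\cap\{u^+\le t_2\}$. Then $u^+(\Sigma)$ is an open subinterval of $\operatorname{int}J$ on which $F<P^+=0$, and it meets $(t_1,t_2]$. Hence $u^+(\Sigma)\subset(t_1,t_2)$. As $u^+$ is monotone across $\Sigma$, this slab contributes at most $4R(t_2-t_1)$ to the integral in \eqref{atinf}.

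There are at most two such slabs. If there were three, they would be parallel, and the middle one would be bounded by two lines, both meeting the connected set $D'$. On these lines $\nabla u^+=0$, so $F(u^+)=P^+=0$. The values of $u^+$ on the two lines are then distinct zeros of $F$ in $[t_1,t_2]$, so one of them is $t_1$. This is impossible, since $u^+>t_1$ in $D'$.

The right-hand side of \eqref{atinf} is therefore at most $CR^2$, and \eqref{slide} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $u$ is not one-dimensional, and let $\Omega$ be an increasing component. We apply Lemma \ref{poinc} with $\eta(x)=\ell_R(|x|)$, see \eqref{log}. Splitting $B_R\setminus B_{\sqrt R}$ into dyadic annuli and using Lemma \ref{energy} in each, we find for large $R$
\[
\int_{\Omega\cap B_{\sqrt R}}\cK\le\frac{C}{(\ln R)^2}\int_{\Omega\cap(B_R\setminus B_{\sqrt R})}\frac{k}{|x|^2}\le\frac{C}{\ln R}.
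\]
Hence $\nu$ is constant in $\Omega$. By Lemma \ref{slab}, $\Omega$ is a slab whose normal has positive third component. In particular it meets every vertical line.

Since $u_3\not\equiv0$, an increasing component exists, and so there are no vertical components. Thus all the components of $\R^3\setminus Z_u$ are slabs, and being disjoint they are parallel. It follows that $\nabla u$ is everywhere parallel to a fixed vector. So $u$ is one-dimensional, and this contradiction proves the theorem.
\end{proof}

\end{document}
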